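\documentclass[a4paper,twoside,10pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\bap}{\bar{\fp}}
\newcommand{\N}{{\rm N}}
\newcommand{\Gal}{{\rm G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Reg}{Reg}
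\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Arithmetic curves and the growth of regulators]{Reconstructing arithmetic curves from their fundamental groups and the growth of regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov showed that an isomorphism between the fundamental groups of two arithmetic curves induces a bijection of closed points if it preserves class number times regulator for all \'etale covers. His proof assumes the generalized Riemann hypothesis and several unproved properties of the groups. We prove unconditionally that such an isomorphism comes from a unique isomorphism of the universal covers, as soon as one rational prime is invertible on one of the curves. Moreover, only the leading term of the Brauer--Siegel asymptotics has to be preserved. We also show that the growth of class number times regulator in a single $\bZ_p^2$-extension determines the Dedekind zeta function. This gives results for curves on which no rational prime is invertible, and for pro-$p$ fundamental groups, which by themselves do not determine the curve. The proofs combine a Brauer--Siegel formula for wildly ramified towers with $p$-adic point counting.
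\end{abstract}

\maketitle

\section{Introduction}

Consider a number field $K$ and a finite set $S$ of places of $K$ which includes the archimedean ones. The fundamental group of the arithmetic curve $\Spec \caO_{K,S}$ is the Galois group $\Gal_{K,S}$ of the largest extension $K_S/K$ with no ramification outside $S$. Suppose that two such curves are given, together with an isomorphism of profinite groups
\[ \sigma \colon \Gal_{K_1,S_1} \isom \Gal_{K_2,S_2}. \]
Every subextension $L_1$ of $K_{1,S_1}/K_1$ then corresponds to a subextension $L_2$ of $K_{2,S_2}/K_2$. By a \emph{local correspondence} we mean a $\sigma$-equivariant bijection $\sigma_\ast$ between primes of $K_{1,S_1}$ and primes of $K_{2,S_2}$. It satisfies $\sigma(D_{\bap}) = D_{\sigma_\ast(\bap)}$ for the decomposition subgroups. We say that it \emph{preserves norms} if the induced bijections between primes of $L_1$ and $L_2$ do so for all finite $L_1/K_1$. For a number field $L$ with class number $h_L$, regulator $\Reg_L$ and discriminant $D_L$, put
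\[ \lambda_L := \log (h_L \Reg_L), \qquad g_L := \tfrac12 \log |D_L|. \]

The main theorem of Ivanov's paper \cite{Iv} (Theorem 1.3 there) constructs a norm-preserving local correspondence outside the $S_i$, provided that $\lambda_{L_1} = \lambda_{L_2}$ for all sufficiently large $L_1$. It follows that $K_1 \cong K_2$ if $K_1/\bQ$ is normal. That theorem has several further hypotheses:
\begin{itemize}
\item the generalized Riemann hypothesis;
\item two rational primes are invertible on each curve, the decomposition groups at $S_i$ are the full local Galois groups, and a local correspondence at the primes in $S_i$ is already given;
\item the unproved conditions (C4) and (C2) or (C3) of \cite{Iv}, which concern the size of tame quotients of $\Gal_{K_i,S_i}$ and the independence of decomposition subgroups.
\end{itemize}
Our main result replaces all of these by the invertibility of one prime on one curve. It also allows an error in the equality $\lambda_{L_1} = \lambda_{L_2}$, and it concludes that $\sigma$ is geometric.

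\begin{thm}\label{thm:main}
Let $\sigma \colon \Gal_{K_1,S_1} \isom \Gal_{K_2,S_2}$ be an isomorphism between the fundamental groups of two arithmetic curves, and assume that some rational prime $p$ is invertible in $\caO_{K_1,S_1}$. The following are equivalent:
\begin{itemize}
\item[(a)] there is a finite subextension $K_{1,S_1}/K_1'/K_1$ such that for the finite subextensions $K_{1,S_1}/L_1/K_1'$ one has
\[ \lambda_{L_1} - \lambda_{L_2} = o(g_{L_1}) \quad \text{as } [L_1:K_1] \to \infty; \]
\item[(b)] there is a field isomorphism $\tau \colon K_{1,S_1} \isom K_{2,S_2}$ which induces $\sigma$, i.e., $\sigma(\gamma) = \tau\gamma\tau^{-1}$ for all $\gamma$.
\end{itemize}
In this case $\tau$ is unique and maps $\caO_{K_1,S_1}$ onto $\caO_{K_2,S_2}$. In particular, it gives a norm-preserving local correspondence both on the curve and on the boundary.
\end{thm}

Thus, for these curves, the Isom-form of Grothendieck's anabelian conjecture is equivalent to the assertion that (a) holds for every $\sigma$. We do not prove this assertion. Nor do we prove conditions (C2)--(C4); our argument avoids them.

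With a smaller error term, very little of the fundamental group is needed. Let $\Omega_i/K_i$, for $i=1,2$, be arbitrary Galois extensions of number fields, and let $\sigma \colon \Gal_{\Omega_1/K_1} \isom \Gal_{\Omega_2/K_2}$ be an isomorphism. Consider the following condition on the finite subextensions $\Omega_1/L_1/K_1$:
\begin{equation}\tag{R}\label{eq:R}
\lambda_{L_1} - \lambda_{L_2} = o([L_1:K_1]) \quad \text{as } [L_1:K_1] \to \infty.
\end{equation}

\begin{thm}\label{thm:zeta}
Assume that $\Omega_1$ contains a $\bZ_p^2$-extension of $K_1$ and that $\sigma$ satisfies \eqref{eq:R}. Then $\zeta_{L_1} = \zeta_{L_2}$ for every finite subextension $\Omega_1/L_1/K_1$. Moreover, there is a norm-preserving local correspondence above every rational prime over which both $\Omega_1/K_1$ and $\Omega_2/K_2$ are unramified.
\end{thm}

By class field theory, $K_S$ contains a $\bZ_p^2$-extension of $K$ whenever
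\[ \sum_{\fp \in S,\ \fp \mid p} [K_\fp:\bQ_p] > r_1(K) + r_2(K). \]
So Theorem \ref{thm:zeta} applies to many curves on which no rational prime is invertible. It becomes false if $\bZ_p^2$ is replaced by $\bZ_p$, and also if $o$ is replaced by $O$ in \eqref{eq:R}; see Section \ref{sec:examples}.

For a fixed $p$, let $\widetilde L$ be the compositum of all $\bZ_p$-extensions of a number field $L$.

\begin{thm}\label{thm:prop}
Assume that $K_1$ is not totally real and that $\sigma$ satisfies \eqref{eq:R}.
\begin{itemize}
\item[(i)] If $\widetilde K_1 \subseteq \Omega_1$, then $K_1 \cong K_2$.
\item[(ii)] If $\widetilde L_1 \subseteq \Omega_1$ for every finite subextension $\Omega_1/L_1/K_1$, then $\sigma$ is induced by a unique field isomorphism $\Omega_1 \isom \Omega_2$.
\end{itemize}
\end{thm}

Part (ii) applies to the maximal pro-$p$ quotient of the fundamental group of $\Spec \caO_{K_1}[1/p]$, and part (i) applies to the abelianization of this quotient. Here \eqref{eq:R} cannot be omitted, since the quotient may be a free pro-$p$ group (Example \ref{ex:free}).

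Let us compare these statements with other work. The Neukirch--Uchida theorem (\cite{NSW} Chapter XII) has been extended to restricted ramification by Ivanov \cite{Iv2} and Shimizu \cite{Sh1,Sh2}, and to other quotients of absolute Galois groups by Sa\"idi--Tamagawa \cite{ST} and Karshon--Shusterman \cite{KS}. These results need no analytic data, but they concern extensions in which infinitely many primes ramify. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} recover a global field from its abelianized absolute Galois group together with the $L$-series of all characters. Theorem \ref{thm:prop}(i) uses a finitely generated quotient of that group and, in effect, only the asymptotics of products of values at $s=1$. Cruz \cite{Cr} shows under the weak Schanuel conjecture that the exact value of the regulator determines the zeta function of a totally real field. Proofs of Schanuel's conjecture and of the extended Riemann hypothesis have recently been proposed (see the account in \cite{Fe}); we use neither.

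Our starting point is the idea of \cite{Iv}, itself modelled on Tamagawa \cite{Ta}, that the growth of $\lambda_L$ in an infinite tower detects the primes which split in it. The theorem of Tsfasman--Vl\u{a}du\c{t} \cite{TV} and Zykin \cite{Zy} used there normalizes by $g_L$, and so sees no primes in a $\bZ_p$-extension. We prove a version normalized by the degree, valid in every infinite pro-$p$ extension with finitely many ramified primes. In a $\bZ_p^2$-extension it yields a weighted count of the primes whose Frobenius elements lie on a given line. To read off a single prime from this count one needs Frobenius elements of different primes to lie on different lines. This is a transcendence problem of four exponentials type. We need it only for most primes, and we obtain that from the $p$-adic point counting of Cluckers--Comte--Loeser \cite{CCL} and a theorem of Ax \cite{Ax}. This combination of counting and functional transcendence follows the pattern of Pila--Wilkie \cite{PW} and Pila--Zannier \cite{PZ}. Finally, the weak error term in Theorem \ref{thm:main} is reached by means of the towers of Hajir--Maire--Ramakrishna \cite{HMR1,HMR2}.

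\subsection*{Notation}
Primes of number fields are non-archimedean, and $\N\fq$ is the absolute norm of $\fq$. For a number field $M$ we write $r_1(M)$ and $r_2(M)$ for the numbers of real and complex places, $w_M$ for the number of roots of unity, and $\kappa_M$ for the residue of $\zeta_M$ at $s=1$. Galois groups are denoted by $\Gal_{M/L}$, and absolute Galois groups by $\Gal_M$. Groups isomorphic to $\bZ_p^d$ are written additively.

A \emph{$p$-tower} over a number field $L$ is a Galois extension $\cL/L$, possibly finite, whose group is pro-$p$ and in which only finitely many primes ramify. The symbol $\lim_{\cL/M/L}$ denotes the limit over the directed set of finite Galois subextensions $M/L$.

\subsection*{Outline of the paper}
Section \ref{sec:towers} contains the Brauer--Siegel formula for $p$-towers. Section \ref{sec:independence} shows that Frobenius elements are rarely collinear. The two are combined in Section \ref{sec:criterion} to detect decomposition subgroups. The three theorems above are proved in Section \ref{sec:anabelian}, and Section \ref{sec:examples} gives examples which delimit their hypotheses.

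\section{Brauer--Siegel limits in $p$-towers}\label{sec:towers}

\subsection{Preliminaries: discriminants and zeros near $s=1$}

The class number formula reads
\begin{equation}\label{eq:cnf}
\lambda_M = \log\kappa_M + g_M + \log w_M - r_1(M)\log 2 - r_2(M)\log 2\pi.
\end{equation}
Here $\log w_M = O(\log (2[M:\bQ]))$, because $M$ contains the $w_M$-th cyclotomic field.

Let $M/L$ be finite Galois, and let $\Gal^u_\fp(M/L)$ be the ramification groups in the upper numbering at a prime above $\fp$. Hilbert's formula for the different (\cite{Se} Chapter IV, Proposition 4), rewritten in the upper numbering, gives
\begin{equation}\label{eq:disc}
\frac{g_M}{[M:L]} = g_L + \frac12 \sum_{\fp} \log \N\fp \int_{-1}^\infty \Bigl(1 - \frac{1}{\sharp \Gal^u_\fp(M/L)}\Bigr)\,du.
\end{equation}
The exponent of the different at a prime $\fP$ with ramification index $e$ is at most $e-1+v_\fP(e)$ (\cite{Se} Chapter III, \S6). Hence, if $L$ is fixed and $M/L$ is unramified outside a fixed finite set, then
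\begin{equation}\label{eq:hensel}
g_M = O\bigl([M:L](1+\log e_{\max})\bigr),
\end{equation}
where $e_{\max}$ is the largest ramification index in $M/L$.

For real $s > 1$ put $\Sigma_M(s) := \sum_\rho \Real \frac{1}{s-\rho}$, where $\rho$ runs through the non-trivial zeros of $\zeta_M$ with multiplicities. All terms of this sum are positive.

\begin{thm}[Stark \cite{St}]\label{thm:stark}
Let $M$ be a number field.
\begin{itemize}
\item[(i)] For $1 < s \le 2$ one has $\frac{\zeta_M'}{\zeta_M}(s) + \frac{1}{s-1} = \Sigma_M(s) + O(g_M + [M:\bQ])$, with an absolute implied constant.
\item[(ii)] If $M \neq \bQ$, a zero $\rho$ of $\zeta_M$ with $|1-\rho| \le 1/(8g_M)$ is real and simple.
\item[(iii)] If $M/L$ is Galois, a real simple zero of $\zeta_M$ is a zero of $\zeta_{L'}$ for some subextension $L'/L$ of degree at most $2$.
\end{itemize}
\end{thm}

Part (i) is the logarithmic derivative of the Hadamard product. Parts (ii) and (iii) are contained in Lemma 3 and Theorem 3 of \cite{St}.

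\subsection{The limit formula}

\begin{Def}
Let $\cL/L$ be Galois, and let $\fq$ be a prime of $L$ with ramification index $e$ and inertia degree $f$ in $\cL$. For an integer $a \geq 1$ put $c_\cL(\fq,a) := 1/e$ if $e,f$ are finite and $f \mid a$, and $c_\cL(\fq,a) := 0$ otherwise. Set
\[ \Phi_\cL(s) := \sum_{\fq,a} \frac{c_\cL(\fq,a)}{a\,\N\fq^{as}}, \qquad \beta(\cL/L) := \Phi_\cL(1) \in [0,\infty]. \]
\end{Def}

Summing over $a$ shows that $\beta(\cL/L)$ is the invariant of the same name in \cite{Iv} Section 3.3. For $M/L$ finite Galois and $s>1$, the Euler product gives $\Phi_M(s) = \log\zeta_M(s)/[M:L]$. As $M$ increases to $\cL$, each coefficient $c_M(\fq,a)$ decreases to $c_\cL(\fq,a)$.

\begin{thm}\label{thm:limit}
Let $\cL/L$ be an infinite $p$-tower. Then $\log\kappa_M/[M:L]$ is bounded on the finite Galois subextensions $M/L$, and
\[ \lim_{\cL/M/L} \frac{\log\kappa_M}{[M:L]} = \beta(\cL/L) < \infty. \]
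\end{thm}

\begin{proof}
Put $Q_k := Cp^{2k}$ and $s_k := 1 + 1/Q_k$. By \eqref{eq:hensel} and Theorem \ref{thm:stark}(i), we can choose $C \ge 1$ such that every Galois subextension $M/L$ of degree $p^k$ satisfies $8g_M \le Q_k$ and
\begin{equation}\label{eq:hadamard}
\Bigl| \frac{\zeta_M'}{\zeta_M}(s) + \frac{1}{s-1} - \Sigma_M(s) \Bigr| \le Q_k \qquad (1<s\le2).
\end{equation}
There are only finitely many subextensions of $\cL/L$ of degree at most $2$. By parts (ii) and (iii) of Theorem \ref{thm:stark}, we may therefore enlarge $C$ so that all zeros of every such $\zeta_M$ satisfy $|1-\rho| \ge 1/Q_k$.

Let $M/L$ be a Galois subextension of degree $p^n$. Since $\zeta_M'/\zeta_M$ is negative for $s>1$, \eqref{eq:hadamard} gives $\Sigma_M(s_n) \le 2Q_n$. For $1<s\le s_n$ we have $|s-\rho| \ge |1-\rho| \ge 1/Q_n$, hence $|s_n-\rho| \le 2|s-\rho|$ and
\[ \Sigma_M(s) = \sum_\rho \frac{s - \Real\rho}{|s-\rho|^2} \le 4\Sigma_M(s_n) \le 8Q_n. \]
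So the derivative of $\log((s-1)\zeta_M(s))$ is at most $9Q_n$ in absolute value on $(1,s_n]$. Integrating, we get
\begin{equation}\label{eq:near_one}
\bigl| p^{-n}\log\kappa_M - \Phi_M(s_n) \bigr| \le (9 + \log Q_n)\,p^{-n}.
\end{equation}

For $k<n$, the $p$-group $\Gal_{M/L}$ has a quotient of order $p^k$; let $M_k$ be the corresponding field. By \eqref{eq:hadamard} we have $-\zeta'_{M_k}/\zeta_{M_k}(s) \le \frac{1}{s-1} + Q_k$. As $c_M \le c_{M_k}$, it follows that
\[ 0 \le \Phi_M(s_{k+1}) - \Phi_M(s_k) \le \Phi_{M_k}(s_{k+1}) - \Phi_{M_k}(s_k) \le p^{-k}\int_{s_{k+1}}^{s_k} \Bigl(\frac{1}{s-1} + Q_k\Bigr) ds \le \frac{2\log p+1}{p^k}. \]
Summing over $m \le k < n$ and using \eqref{eq:near_one}, we obtain
\[ p^{-n}\log\kappa_M = \Phi_M(s_m) + O\bigl((m+1)p^{-m}\bigr) \qquad (0 \le m \le n), \]
with a constant depending only on $\cL/L$. The case $m=0$ proves boundedness, since $0 \le \Phi_M(s_0) \le \log \zeta_L(s_0)$. For fixed $m$, dominated convergence gives $\lim_{\cL/M/L}\Phi_M(s_m) = \Phi_\cL(s_m)$. Hence the upper and lower limits of $\log\kappa_M/[M:L]$ both equal $\Phi_\cL(s_m) + O((m+1)p^{-m})$. As $m \to \infty$, the numbers $\Phi_\cL(s_m)$ increase to $\beta(\cL/L)$ by monotone convergence.
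\end{proof}

\subsection{Eliminating the discriminant}\label{sec:mass}

The term $g_M$ in \eqref{eq:cnf} may be much larger than $\log\kappa_M$. As in \cite{Iv}, we compare two towers in order to cancel an unknown term.

Let $L_\infty/L$ be a Galois extension with group $\Gamma \cong \bZ_p^2$. It is unramified outside $p$, and all archimedean places split in it. For a prime $\fq$ unramified in $L_\infty$, let $\varphi_\fq \in \Gamma$ be its Frobenius element.

\begin{Def}\label{def:mass}
A line in $\Gamma\otimes_{\bZ_p}\bQ_p$ is \emph{regular} if it contains the inertia subgroup of no prime ramified in $L_\infty/L$. A closed subgroup $Z \cong \bZ_p$ of $\Gamma$ is \emph{regular} if it spans a regular line. For such a $Z$ and a $p$-tower $\cT/L$, define
\[ m(Z,\cT/L) := \sum_{\bZ_p \cdot a\varphi_\fq = Z} \frac{c_\cT(\fq,a)}{a\,\N\fq^a}. \]
The sum runs over the pairs $(\fq,a)$, with $\fq$ unramified in $L_\infty$ and $a \ge 1$, such that $a\varphi_\fq$ generates $Z$.
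\end{Def}

All but finitely many lines are regular. Given $Z$, there is an open subgroup $\Gamma' \subseteq \Gamma$ with $\Gamma'\cap Z = pZ$, namely $pZ + p^k\Gamma$ for large $k$.

\begin{prop}\label{prop:mass}
Let $Z$ be regular and let $\cT/L$ be a $p$-tower. Let $F \subseteq L_\infty$ be the fixed field of an open subgroup $\Gamma'$ with $\Gamma' \cap Z = pZ$, and put $\cA := \cT L_\infty^Z$. Then
\[ \lim_{\cA/M/L} \Bigl( \frac{\lambda_M}{[M:L]} - \frac{\lambda_{MF}}{[MF:L]} \Bigr) = m(Z,\cT/L). \]
\end{prop}

\begin{proof}
We treat the terms of \eqref{eq:cnf} separately. The roots of unity contribute $0$ in the limit. The archimedean terms cancel, because all archimedean places split in $MF/M$.

For the discriminants we use \eqref{eq:disc}. The group $\Gal^u_\fp(MF/L)$ embeds into $\Gal^u_\fp(M/L)\times\Gal^u_\fp(F/L)$ and surjects onto the first factor. Choose $u_0 \geq 0$ such that $\Gal^u_\fp(F/L) = 1$ for all $\fp$ and all $u>u_0$. Then
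\[ 0 \le \frac{g_{MF}}{[MF:L]} - \frac{g_M}{[M:L]} \le \frac12 \sum_{\fp \text{ ramified in } F} \frac{(u_0+1)\log\N\fp}{\sharp\Gal^{u_0}_\fp(M/L)}. \]
By local class field theory, $\Gal_\fp^{u_0}(L_\infty/L)$ is open in the inertia subgroup of $\fp$. Since $Z$ is regular, its image in $\Gamma/Z$ is infinite for each $\fp$ in the sum. Hence the right side tends to $0$.

The fields $MF$ are cofinal in $\cB := \cA F = \cT L_\infty^{pZ}$. By Theorem \ref{thm:limit}, the residues contribute $\beta(\cA/L) - \beta(\cB/L)$. A prime ramified in $L_\infty$ has infinite ramification index in $\cA$ and in $\cB$, so it contributes to neither sum. If $\fq$ is unramified in $L_\infty$, then $c_\cA(\fq,a)$ equals $c_\cT(\fq,a)$ when $a\varphi_\fq \in Z$, and equals $0$ otherwise. The same holds for $\cB$ with $pZ$ in place of $Z$. The elements of $Z$ outside $pZ$ are exactly its generators, so the difference is $m(Z,\cT/L)$.
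\end{proof}

\section{Independence of Frobenius elements}\label{sec:independence}

\subsection{Preliminaries: reciprocity, point counting and Ax's theorem}\label{sec:prelim_count}

Let $L_\infty/L$ be a Galois extension with group $\Gamma \cong \bZ_p^d$. On $(\caO_L\otimes\bZ_p)^\ast$ the reciprocity map has the form $\Lambda\circ\log$, where $\log$ is the $p$-adic logarithm and
\[ \Lambda \colon L\otimes\bQ_p \rightarrow \Gamma\otimes_{\bZ_p}\bQ_p \]
is linear. The map $\Lambda$ is surjective, by finiteness of the class number. For $\alpha\in\caO_L$ prime to $p$, the Artin symbol of the ideal $(\alpha)$ is $-\Lambda(\log\alpha)$. If $L_\infty = \widetilde L$, the kernel of $\Lambda$ is spanned by $\log\caO_L^\ast$; in particular $d \ge r_2(L)+1$ in that case.

We use subanalytic subsets of $\bZ_p^k$ and their dimension in the sense of \cite{DD}. They include the zero sets of restricted power series, and they are closed under Boolean operations and coordinate projections. Projections do not increase dimension. The following is the uniform hypersurface covering theorem on which the $p$-adic Pila--Wilkie theorem rests.

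\begin{thm}[\cite{CCL} Section 4.2]\label{thm:ccl}
Let $W \subseteq \bZ_p^k\times\bZ_p^l$ be subanalytic and let $\eps>0$. There are constants $C,\delta$ with the following property. For every $b \in \bZ_p^l$ whose fibre $W_b \subseteq \bZ_p^k$ has dimension $<k$, and every $T\ge2$, the points of $W_b\cap\bZ^k$ with coordinates in $[-T,T]$ lie on at most $CT^\eps$ algebraic hypersurfaces of degree at most $\delta$.
\end{thm}

\begin{thm}[\cite{Ax} Theorem 3]\label{thm:ax}
Let $u_1,\dots,u_m,z_1,\dots,z_m \in \overline{\bQ}_p[[t_1,\dots,t_k]]$, where the $u_j$ are units and $dz_j = du_j/u_j$. Assume that no monomial $\prod u_j^{e_j}$ with $0 \ne (e_j)\in\bZ^m$ is constant. Then the field generated by all $u_j,z_j$ has transcendence degree at least $m + \rk(\partial u_j/\partial t_l)$ over $\overline{\bQ}_p$.
\end{thm}

\subsection{Collinear Frobenius elements}\label{sec:collinear}

Until the end of Section \ref{sec:criterion} we fix two number fields $L_1,L_2$ and two $\bZ_p^2$-extensions $L_{i,\infty}/L_i$, whose groups are identified with one group $\Gamma$. Implied constants may depend on these data and on $\eps$.

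Let $\cP_i$ be the set of primes $\fq\nmid p$ of $L_i$ which have local degree $1$ over $\bQ$, and let $\cP$ be the disjoint union of $\cP_1$ and $\cP_2$. At most $n := [L_1:\bQ]+[L_2:\bQ]$ members of $\cP$ have a given norm. For a prime $\fq$ of $L_i$ unramified in $L_{i,\infty}$, put
\[ \ell(\fq) := \bQ_p\varphi_\fq \subseteq \Gamma\otimes_{\bZ_p}\bQ_p. \]
This is a line or zero.

\begin{lm}\label{lm:pairs}
Let $(\fq_j,\fq_j')$, for $1\le j\le J$, be pairs in $\cP$ with $\ell(\fq_j) = \ell(\fq_j')$. Assume that the $2J$ norms of these primes are distinct and at most $y$. Then $J = O(y^\eps)$ for every $\eps>0$.
\end{lm}

\begin{proof}
After dividing the pairs into four families, we may assume that all $\fq_j$ belong to one field $L \in \{L_1,L_2\}$ and all $\fq_j'$ to one field $L' \in \{L_1,L_2\}$. Let $\Lambda,\Lambda'$ be the associated linear maps, and put $m := [L:\bQ]+[L':\bQ]$.

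\emph{Step 1: integral points on an analytic hypersurface.} Fix a positive integer $\nu$ divisible by $h_L\cdot\sharp(\caO_L/p^2)^\ast$ and by the corresponding number for $L'$. By Dirichlet's unit theorem, $\fq_j^{h_L}$ has a generator all of whose complex conjugates are $O(y^{h_L})$. Its $(\nu/h_L)$-th power is a generator $\alpha_j = 1+p^2a_j$ of $\fq_j^\nu$, with $a_j\in\caO_L$. Choose $\alpha_j' = 1+p^2a_j'$ in the same way. Integral bases identify $\caO_L\oplus\caO_{L'}$ with $\bZ^m$, and the points $P_j := (a_j,a_j')$ then have coordinates in $[-T,T]$ for some $T = O(y^\nu)$. Since $\nu\varphi_{\fq_j} = -\Lambda(\log\alpha_j)$, and likewise for $\fq_j'$, they lie on
\[ X := \bigl\{ (a,a')\in\bZ_p^m : \Lambda\log(1+p^2a)\wedge\Lambda'\log(1+p^2a') = 0 \bigr\}. \]
This is the zero set of a restricted power series.

Let $u_1,\dots,u_m$ be the functions $\iota(1+p^2a)$ and $\iota'(1+p^2a')$, where $\iota$ and $\iota'$ run through the embeddings of $L$ and $L'$ into $\overline{\bQ} \subseteq \overline{\bQ}_p$. They form a system of affine coordinates on $\bA^m$ over $\overline{\bQ}_p$. The equation of $X$ is a quadratic polynomial in $\log u_1,\dots,\log u_m$. This polynomial is not zero, because $\Lambda$ and $\Lambda'$ both map onto the same two-dimensional space.

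\emph{Step 2: a non-trivial monomial in $u_1,\dots,u_m$ takes distinct values at the points $P_j$.} By symmetry we may assume that some embedding $\iota$ of $L$ has non-zero exponent in the monomial. Choose a prime $\fQ$ of $\overline{\bQ}$ with $\iota^{-1}(\fQ) = \fq_j$. As $\fq_j$ has local degree $1$, no other embedding of $L$ pulls $\fQ$ back to $\fq_j$. The remaining $2J-1$ primes have other residue characteristics. So the value of the monomial at $P_j$ is not a unit at $\fQ$, whereas its value at $P_{j'}$ is a unit for each $j'\ne j$.

\emph{Step 3: induction on the dimension.} We claim that for all $k$, $D$ and $\eps>0$, an irreducible closed subvariety $Y\subseteq\bA^m_{\bQ_p}$ of dimension $k$ and degree at most $D$ contains $O(T^\eps)$ of the points $P_j$, with a constant depending only on $X,k,D,\eps$. The case $Y=\bA^m$ proves the lemma. The case $k=0$ is clear, so let $k \ge 1$.

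Suppose first that $X\cap Y(\bQ_p)$ has dimension $k$. The singular locus of $Y$ has smaller dimension, so $X$ contains a neighbourhood in $Y(\bQ_p)$ of a smooth rational point. In particular, $Y$ is geometrically irreducible. Expand the functions $u_l$ and $z_l := \log u_l$ in local parameters $t_1,\dots,t_k$ at this point. The $u_l$ generate the function field of $Y$ over $\overline{\bQ}_p$, which has transcendence degree $k$, and their Jacobian matrix has rank $k$. The $z_l$ satisfy a non-zero polynomial equation. So the field generated by all $u_l,z_l$ has transcendence degree less than $m+k$. By Theorem \ref{thm:ax}, a non-trivial monomial in the $u_l$ is constant on $Y$. By Step 2, $Y$ contains at most one point $P_j$.

Now suppose that $X\cap Y(\bQ_p)$ has dimension $<k$. Choose $k$ of the standard coordinates which are algebraically independent on $Y$, and project $X\cap Y(\bQ_p)$ to these coordinates. The image has dimension $<k$. As a set, $Y$ is defined by a bounded number of polynomials of degree at most $D$, which we may take to have coefficients in $\bZ_p$. Using these coefficients as parameters, we see that the image is a fibre of one of finitely many subanalytic families depending only on $X,k,D$. By Theorem \ref{thm:ccl}, the points $P_j\in Y$ lie on $O(T^{\eps/2})$ hypersurfaces of bounded degree $\delta$ in the chosen coordinates. None of these contains $Y$. By B\'ezout's theorem, each meets $Y$ in at most $D\delta$ irreducible varieties of dimension $k-1$ and degree at most $D\delta$. The induction hypothesis, with $\eps/2$ in place of $\eps$, proves the claim.
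\end{proof}

Call $\fq\in\cP$ \emph{$y$-crowded} if $\N\fq\le y$ and there is a $\fq'\in\cP$ with $\N\fq'\le y$, $\N\fq'\ne\N\fq$ and $\ell(\fq')=\ell(\fq)$.

\begin{prop}\label{prop:crowded}
Let $\eps>0$.
\begin{itemize}
\item[(i)] The number of $y$-crowded primes is $O(y^\eps)$.
\item[(ii)] For every subspace $\ell$, the number of $\fq\in\cP$ with $\N\fq\le y$ and $\ell(\fq)=\ell$ is $O(y^\eps)$, uniformly in $\ell$.
\end{itemize}
\end{prop}

\begin{proof}
Divide the members of $\cP$ of norm at most $y$ into classes according to $\ell(\fq)$. Take a maximal family of pairs as in Lemma \ref{lm:pairs}. Let $\cU$ be the set of members of $\cP$ whose norm is one of the $2J$ norms in this family, so that $\sharp\cU\le 2Jn$. By maximality, the members of a class which lie outside $\cU$ all have the same norm, and hence there are at most $n$ of them. It also follows that a class containing a $y$-crowded prime meets $\cU$. So there are at most $(n+1)\,\sharp\cU$ crowded primes, which proves (i). In a class with more than $n$ members every member is $y$-crowded, so (ii) follows from (i).
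\end{proof}

\section{Detecting decomposition subgroups}\label{sec:criterion}

We keep the setting of Section \ref{sec:collinear}.

\subsection{Isolated primes}

A \emph{term} is a pair $(\fr,a)$, where $\fr$ is a prime of $L_1$ or $L_2$ which is unramified in the respective $\bZ_p^2$-extension, and $a\ge1$. As in the definition of $\cP$, the two fields are kept disjoint. The term has \emph{size} $\N\fr^a$ and \emph{weight} $1/(a\N\fr^a)$, and it \emph{lies on} a line $\ell$ if $\ell(\fr)=\ell$. It is \emph{principal} if $a=1$ and $\fr\in\cP$.

\begin{Def}
A rational prime $q$ is \emph{isolated} if the following hold for every $\fq\in\cP$ of norm $q$:
\begin{itemize}
\item[(1)] $\ell(\fq)$ is a line which is regular for both $L_{1,\infty}/L_1$ and $L_{2,\infty}/L_2$;
\item[(2)] the terms on $\ell(\fq)$, other than the principal terms of size $q$, have total weight less than $1/q$.
\end{itemize}
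\end{Def}

\begin{prop}\label{prop:isolated}
For every $\eps>0$, all but $O(x^{1/2+\eps})$ rational primes $q\le x$ are isolated.
\end{prop}

\begin{proof}
We may assume that $\eps<1/4$ and that $x$ is large. With finitely many exceptions, the size of a non-principal term is a prime power with exponent at least $2$, and at most $n$ terms have the same size. So there are $O(y^{1/2})$ non-principal terms of size at most $y$. By partial summation, those of size $>x$ have total weight $O(x^{-1/2})$.

Consider the following subspaces: zero; the lines which are not regular for both extensions; the lines carrying a non-principal term of size at most $x$; and the lines on which the non-principal terms of size $>x$ have total weight at least $1/(2x)$. A term lies on at most one line, so there are $O(x^{1/2})$ such subspaces. Discard $q\le x$ if $\ell(\fq)$ is one of them for some $\fq\in\cP$ of norm $q$. Also discard $q$ if it is the norm of an $x^2$-crowded prime. By Proposition \ref{prop:crowded}, we have discarded $O(x^{1/2+\eps})$ primes.

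Let $q\le x$ be a remaining prime and let $\fq\in\cP$ have norm $q$. Then (1) holds, and the non-principal terms on $\ell(\fq)$ have total weight less than $1/(2x)$. The principal terms on $\ell(\fq)$ of size different from $q$ have size $>x^2$. By Proposition \ref{prop:crowded}(ii) and partial summation, their total weight is $O(x^{-2+2\eps})$, which is less than $1/(2x)$. Since $1/x\le1/q$, condition (2) holds.
\end{proof}

\subsection{The criterion}

In what follows, $m(Z,\cT_i/L_i)$ is formed with respect to $L_{i,\infty}/L_i$.

\begin{thm}\label{thm:criterion}
Let $q$ be isolated. For $i=1,2$, let $\cT_i/L_i$ be a $p$-tower in which all primes above $q$ split completely. Let $Z\subseteq\Gamma$ be the decomposition subgroup of some member of $\cP$ of norm $q$. Then for $i=1,2$,
\[ \sharp\{\fq\in\cP_i : \N\fq=q,\ \bZ_p\varphi_\fq=Z\} = \bigl\lfloor q\cdot m(Z,\cT_i/L_i)\bigr\rfloor. \]
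\end{thm}

\begin{proof}
The group $Z$ is regular by (1). Each prime counted on the left has $c_{\cT_i}(\fq,1)=1$, and so contributes exactly $1/q$ to $m(Z,\cT_i/L_i)$. All other summands come from terms as in (2). Since $0\le c_{\cT_i}\le1$, their sum lies in $[0,1/q)$.
\end{proof}

\begin{cor}\label{cor:zeta}
Assume that for all but finitely many rational primes $q$ there are $p$-towers $\cT_i/L_i$, completely split above $q$, such that
\begin{equation}\label{eq:equal_mass}
m(Z,\cT_1/L_1) = m(Z,\cT_2/L_2)
\end{equation}
for every $Z$ which is regular for both extensions. Then $\zeta_{L_1}=\zeta_{L_2}$.
\end{cor}

\begin{proof}
Sum the formula of Theorem \ref{thm:criterion} over $Z$. By Proposition \ref{prop:isolated}, the fields $L_1$ and $L_2$ have the same number of primes of norm $q$ for a set of primes $q$ of density $1$. By Chebotarev's theorem, the actions of $\Gal_\bQ$ on the embeddings of $L_1$ and of $L_2$ into $\overline{\bQ}$ have the same permutation character. This is equivalent to $\zeta_{L_1}=\zeta_{L_2}$ (\cite{Pe} Theorem 1).
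\end{proof}

\section{Applications to anabelian geometry}\label{sec:anabelian}

In this section we identify the two Galois groups by means of $\sigma$ and denote them by $G$. Fields which differ only in the index $1$ or $2$ are the fixed fields of the same subgroup.

\subsection{The local correspondence}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Let $L_1/K_1$ be a finite subextension. Its compositum with the given $\bZ_p^2$-extension of $K_1$ is a $\bZ_p^2$-extension $L_{1,\infty}/L_1$, and $L_{2,\infty}/L_2$ has the same group $\Gamma$. Apply Proposition \ref{prop:mass} on both sides, with the trivial towers $\cT_i=L_i$ and the same $Z$ and $\Gamma'$. By \eqref{eq:R} the two limits agree. So \eqref{eq:equal_mass} holds, and Corollary \ref{cor:zeta} gives $\zeta_{L_1}=\zeta_{L_2}$.

Now let $q$ be a rational prime over which both $\Omega_i/K_i$ are unramified. For a prime $\fq\mid q$ of $K_i$, write $\N\fq=q^{f_\fq}$ and choose a decomposition subgroup $D_\fq\subseteq G$. It is procyclic; let $D_\fq(a)$ be its subgroup of $a$-th powers. If $U\subseteq G$ is open with fixed fields $L_i$, the number of ring homomorphisms $\caO_{L_i}\to\bF_{q^f}$ is
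\[ \sum_{\fq\mid q,\ f_\fq\mid f} f_\fq\cdot\sharp(G/U)^{D_\fq(f/f_\fq)}, \]
where $\fq$ runs through primes of $K_i$. This number is determined by $\zeta_{L_i}$, so it does not depend on $i$.

The functions $U\mapsto\sharp(G/U)^D$ attached to finitely many pairwise non-conjugate closed subgroups $D$ are linearly independent. Indeed, the subgroups remain non-conjugate in some finite quotient of $G$, and the table of marks of a finite group is invertible. Hence the formal sum of conjugacy classes $\sum_{f_\fq\mid f} f_\fq\,[D_\fq(f/f_\fq)]$ does not depend on $i$. By induction on $f$, neither does $\sum_{f_\fq=f}[D_\fq]$.

So we can match the primes of $K_1$ and $K_2$ above $q$ in such a way that matched primes have equal norms and conjugate decomposition subgroups. The primes of $\Omega_i$ above $\fq$ form the $G$-set $G/D_\fq$, so the matching lifts to a $G$-equivariant bijection. This bijection preserves norms, because the restriction to $L_i$ of a prime above $\fq$ with stabilizer $D$ has norm $\N\fq^{(D:D\cap U)}$.
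\end{proof}

\subsection{From zeta functions to field isomorphisms}

The idea of using $\widetilde L/L$ and the number of complex places to compare two fields appears in Shimizu's work \cite{Sh1}.

Let $L_\infty/L$ be a Galois extension with group $\Gamma\cong\bZ_p^d$, and let $E\subseteq\overline{\bQ}$ be a finite Galois extension of $\bQ$ containing a copy of $L$. For an embedding $x\colon L\to E$ define
\[ \pi_x\colon\Gal_E\rightarrow\Gamma, \qquad \pi_x(\theta) := \tilde x^{-1}\theta\tilde x, \]
where $\tilde x \colon L_\infty \to \overline{\bQ}$ extends $x$. This homomorphism has open image. It does not depend on $\tilde x$, since $\Gamma$ is abelian. For $\eta\in\Gal_\bQ$ we have
\begin{equation}\label{eq:conj}
\pi_{\eta x}(\theta) = \pi_x(\eta^{-1}\theta\eta).
\end{equation}

\begin{lm}\label{lm:separate}
If $L$ is not totally real and $L_\infty=\widetilde L$, then the map $x\mapsto\pi_x$ is injective.
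\end{lm}

\begin{proof}
Identify $L$ with $x(L)$. By \eqref{eq:conj}, the elements $\eta$ with $\pi_{\eta x}=\pi_x$ form a group containing $\Gal_L$. It equals $\Gal_F$ for a subfield $F\subseteq L$, and we must show that $F=L$.

On the units of $\caO_E\otimes\bZ_p$, the composite of $\pi_x$ with the reciprocity map is $\Lambda\circ\Tr_{E/L}\circ\log$. So $\Lambda\circ\Tr_{E/L}$ is invariant under $\Gal_{E/F}$, and hence factors through $\Tr_{E/F}$. It follows that $\Lambda$ vanishes on the kernel of $\Tr_{L/F}$, which is a complement of $F\otimes\bQ_p$ in $L\otimes\bQ_p$. Therefore $\log\caO_L^\ast$ spans $(L\otimes\bQ_p)/(F\otimes\bQ_p)$, and
\[ [L:\bQ]-[F:\bQ] \le \rk\caO_L^\ast-\rk\caO_F^\ast. \]
This says that $r_2(L)\le r_2(F)$. Since $r_2(L)\ge[L:F]\,r_2(F)$ and $r_2(L)>0$, we get $F=L$.
\end{proof}

\begin{lm}\label{lm:finite_level}
Let $\Omega_1/L_1/K_1$ be a finite subextension, not totally real, with $\widetilde L_1\subseteq\Omega_1$. Assume that $\zeta_{M_1}=\zeta_{M_2}$ for all finite subextensions $\widetilde L_1/M_1/L_1$. Then there is an isomorphism $\tau\colon L_1\isom L_2$. If $L_1/K_1$ is Galois, $\tau$ can be chosen to be $G$-equivariant.
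\end{lm}

\begin{proof}
Put $L_{1,\infty}:=\widetilde L_1$, and let $\Gamma \cong \bZ_p^d$ be the common group of the extensions $L_{i,\infty}/L_i$. Here $d\ge2$. Choose $E$ large enough for both fields, and fix an embedding $x\colon L_1\to E$.

Let $\Gamma'\subseteq\Gamma$ be open with fixed fields $M_i$, and let $\theta\in\Gal_E$. The number of embeddings $M_i\to\overline{\bQ}$ fixed by $\theta$ is
\[ (\Gamma:\Gamma')\cdot\sharp\{y\colon L_i\to E \ :\ \pi_y(\theta)\in\Gamma'\}. \]
It does not depend on $i$, because $\zeta_{M_1}=\zeta_{M_2}$. Take $\Gamma'=\bZ_p\pi_x(\theta)+p^k\Gamma$ and let $k\to\infty$. We find that for every $\theta$ there is an embedding $y$ of $L_2$ with $\pi_y(\theta)\in\bZ_p\pi_x(\theta)$.

The image of $\Gal_E$ under $\pi_x$ and all the $\pi_y$ together is a free $\bZ_p$-module $A$ of finite rank. It is covered by the zero sets of the finitely many quadratic maps $\pi_x\wedge\pi_y$. So one of these vanishes identically on $A$; fix the corresponding $y$. Polarizing, we get
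\[ \pi_x(a)\wedge\pi_y(b)+\pi_x(b)\wedge\pi_y(a)=0 \qquad (a,b\in A). \]
Choose $a_1,a_2$ with $\pi_x(a_1),\pi_x(a_2)$ linearly independent. Then $\pi_y(a_j)=c_j\pi_x(a_j)$ with $c_j\in\bQ_p$, and the identity gives $c_1=c_2=:c$. It then shows that $\pi_y(b)-c\pi_x(b)$ is proportional to both $\pi_x(a_1)$ and $\pi_x(a_2)$, for every $b$. Thus $\pi_y=c\pi_x$, and $c\ne0$ because $\pi_y$ has open image. By \eqref{eq:conj},
\begin{equation}\label{eq:proportional}
\pi_{\eta y}=c\,\pi_{\eta x} \qquad (\eta\in\Gal_\bQ).
\end{equation}
If $\eta y=y$, then $\pi_{\eta x}=\pi_x$, so $\eta x=x$ by Lemma \ref{lm:separate}. Hence $x(L_1)\subseteq y(L_2)$. The two fields have the same zeta function and so the same degree. Therefore $\tau:=y^{-1}x$ is an isomorphism.

Suppose that $L_1/K_1$ is Galois. Then so is $\widetilde L_1/K_1$, and $G$ acts linearly on $\Gamma$ by conjugation. For $\gamma\in G$ we have $\pi_{x\gamma}=\gamma^{-1}\pi_x\gamma$ and $\pi_{y\gamma}=\gamma^{-1}\pi_y\gamma$, whence $\pi_{y\gamma}=c\pi_{x\gamma}$. Choose $\eta$ with $\eta y=y\gamma$. By \eqref{eq:proportional} and Lemma \ref{lm:separate}, we get $\eta x=x\gamma$. Thus $y\gamma\tau=\eta x=y\tau\gamma$, which means that $\gamma\tau=\tau\gamma$.
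\end{proof}

\begin{prop}\label{prop:isom}
Let $\Omega_1/L_1^0/K_1$ be a finite subextension which is not totally real. Assume that $\widetilde L_1\subseteq\Omega_1$ and $\zeta_{L_1}=\zeta_{L_2}$ for all finite subextensions $\Omega_1/L_1/L_1^0$. Then $\sigma$ is induced by a unique isomorphism $\Omega_1\isom\Omega_2$.
\end{prop}

\begin{proof}
For $L_1\supseteq L_1^0$ finite and Galois over $K_1$, the set of $G$-equivariant isomorphisms $L_1\isom L_2$ is finite, and it is non-empty by Lemma \ref{lm:finite_level}. These sets form an inverse system under restriction. Any element of the limit induces $\sigma$.

Two isomorphisms inducing $\sigma$ differ by an automorphism $\alpha$ of $\Omega_1$ which commutes with $G$. Such an $\alpha$ stabilizes every subextension of $\Omega_1/K_1$. For $L_1 \supseteq L_1^0$ and an embedding $x$ of $L_1$, we get $\pi_{x\alpha}=\alpha^{-1}\pi_x\alpha=\pi_x$. By Lemma \ref{lm:separate}, $\alpha$ is the identity on $L_1$. Hence $\alpha=1$.
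\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Since $r_2(K_1)\ge1$, the field $\widetilde K_1$ contains a $\bZ_p^2$-extension of $K_1$. By Theorem \ref{thm:zeta}, all corresponding finite subextensions have equal zeta functions. Now (i) follows from Lemma \ref{lm:finite_level}, and (ii) follows from Proposition \ref{prop:isom}.
\end{proof}

\subsection{Towers of bounded root discriminant}

Condition (a) of Theorem \ref{thm:main} is as strong as \eqref{eq:R} along any sequence of fields with bounded root discriminant. The next lemma provides enough such sequences. It is a variant of the construction in \cite{HMR2}, and the device of imposing further relations of large depth is taken from \cite{HMR1}.

We recall the Golod--Shafarevich theorem in Vinberg's form, as stated in \cite{HMR2} Section 1.2. Let a pro-$p$ group be presented by $d$ generators and finitely many relations, the $j$-th of which lies in the $\omega_j$-th step of the Zassenhaus filtration of the free group, with $\omega_j\ge2$. If $1-dt+\sum_jt^{\omega_j}<0$ for some $t\in(0,1)$, then the group is infinite.

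\begin{lm}\label{lm:GS}
Let $p$ be invertible in $\caO_{K,S}$. There are a totally imaginary finite subextension $K_S/H/K$ and a $p$-tower $\cH/H$ inside $K_S$, with group $P$, such that:
\begin{itemize}
\item[(i)] all inertia subgroups of $P$ are finite;
\item[(ii)] for every integer $b \geq 1$ there is an open normal subgroup $P_b\subseteq P$ such that the quotient of $P$ by the closed normal subgroup generated by any $b$ elements of $P_b$ is infinite.
\end{itemize}
\end{lm}

\begin{proof}
The class numbers of the fields $\bQ(\mu_{p^k})$ are unbounded (\cite{Wa} Theorem 4.20). Choose one with class number $h\ge200$. Let $H_0$ be its Hilbert class field, and put $H:=KH_0$ and $n:=[H:\bQ]$. The prime of $\bQ(\mu_{p^k})$ above $p$ is principal, so it splits completely in $H_0$. Hence the local degrees $n_\fp:=[H_\fp:\bQ_p]$ of the primes $\fp\mid p$ of $H$ satisfy $n_\fp\le n/h$.

The group of the maximal pro-$p$ extension of $H$ unramified outside $p$ has a minimal presentation with $d$ generators and $r$ relations, where $d-r=n/2+1$ (\cite{NSW} 8.7.5 and Chapter X, \S7). In particular, $r<d$ and $d>n/2\ge100$. The decomposition subgroup at $\fp\mid p$ is generated by $n_\fp+2$ elements. For each $\fp \mid p$, impose as further relations the $p$-th powers of these elements and their pairwise commutators. Let $P$ be the resulting quotient. It satisfies (i). The new relations lie in the second step of the Zassenhaus filtration, and their number is
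\[ \sum_{\fp\mid p}\binom{n_\fp+3}{2}\le6\sum_{\fp\mid p}n_\fp^2\le\frac{6n^2}{h}\le\frac{24d^2}{200}. \]
So the total number $r'$ of relations is less than $d^2/4$, and $1-dt+r't^2<0$ for $t=2/d$. Given $b$, choose $\omega\ge2$ with $1-dt+r't^2+bt^\omega<0$. Let $P_b$ be the image in $P$ of the $\omega$-th step of the Zassenhaus filtration of the free group. Then (ii) follows from the Golod--Shafarevich theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (a). Assume (a). Apply Lemma \ref{lm:GS} to $K_1,S_1$ to obtain $\cH_1/H_1$ with group $P$. Then $P$ is also the group of $\cH_2/H_2$. Put $b:=[H_1:\bQ]+[H_2:\bQ]$, let $H_i'\subseteq\cH_i$ be the fixed field of $P_b$, and put $L_1^0:=H_1'K_1'$. Let $L_1\supseteq L_1^0$ be a finite subextension. It is totally imaginary, and $\widetilde L_1\subseteq K_{1,S_1}$. Fix a $\bZ_p^2$-extension $L_{1,\infty}/L_1$. We verify the hypothesis of Corollary \ref{cor:zeta}.

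Let $q$ be a rational prime lying under no prime of $S_1$ or $S_2$. The fields $H_1$ and $H_2$ together have at most $b$ primes above $q$. For each of them choose a decomposition subgroup $D\subseteq P$ and a generator of the procyclic group $D\cap P_b$. Let $\cH_i^q\subseteq\cH_i$ be the fixed field of the closed normal subgroup generated by all these elements. It is an infinite extension of $H_i'$ by Lemma \ref{lm:GS}(ii), and all primes of $H_i'$ above $q$ split completely in it. Hence
\[ \cT_i:=L_i\cH_i^q \]
is an infinite $p$-tower over $L_i$, completely split above $q$. The towers $\cT_1$ and $\cT_2$ correspond under $\sigma$, and $\cT_1/L_1$ has finite inertia subgroups.

Let $Z$ be regular for both $\bZ_p^2$-extensions. Let $\cA_i$ and $F_i$ be as in Proposition \ref{prop:mass}, formed with the same $\Gamma'$. For a finite subextension $M_1\supseteq L_1$ put $\Delta(M_1):=(\lambda_{M_1}-\lambda_{M_2})/[M_1:L_1]$. Proposition \ref{prop:mass} gives
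\begin{equation}\label{eq:difference}
m(Z,\cT_1/L_1)-m(Z,\cT_2/L_2)=\lim_{\cA_1/M_1/L_1}\bigl(\Delta(M_1)-\Delta(M_1F_1)\bigr).
\end{equation}
Fix a finite Galois subextension $\cA_1/M_1/L_1$, and let $T$ run through the finite Galois subextensions of $\cT_1/L_1$. The ramification indices of $M_1TF_1/L_1$ are bounded, while the degree of $T$ tends to infinity. By \eqref{eq:hensel} and (a), both $\Delta(M_1T)$ and $\Delta(M_1TF_1)$ tend to $0$. So beyond any given $M_1$, the expression under the limit in \eqref{eq:difference} takes values arbitrarily close to $0$. Since the limit exists, it is $0$. This proves \eqref{eq:equal_mass}.

Corollary \ref{cor:zeta} now gives $\zeta_{L_1}=\zeta_{L_2}$ for every $L_1\supseteq L_1^0$. By Proposition \ref{prop:isom}, $\sigma$ is induced by a unique $\tau$. Taking fixed fields, we see that $\tau(K_1)=K_2$.

It remains to compare $S_1$ and $S_2$. Since $K_{2,S_2}=\tau(K_{1,S_1})$ contains $\mu_{p^\infty}$, the prime $p$ is invertible in $\caO_{K_2,S_2}$ as well. Let $\fp$ be a prime in $S_i$ and let $\varpi$ generate a positive power of $\fp$. All $p$-power roots of $\varpi$ lie in $K_{i,S_i}$, so $\fp$ ramifies there. Thus the primes in $S_i$ are exactly those which ramify in $K_{i,S_i}/K_i$, and $\tau$ maps $\caO_{K_1,S_1}$ onto $\caO_{K_2,S_2}$.
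\end{proof}

\section{Examples}\label{sec:examples}

The following examples concern the hypotheses of Theorems \ref{thm:zeta} and \ref{thm:prop}.

\begin{ex}[One $\bZ_p$-extension is not enough]
Let $K_1,K_2$ be the two cyclic cubic fields of conductor $63$. They are distinct normal fields, so $\zeta_{K_1}\ne\zeta_{K_2}$. Let $\Omega_i/K_i$ be the cyclotomic $\bZ_5$-extension. Corresponding layers are totally real, and they have the same discriminant because $5\nmid63$. Every prime has infinite local degree in $\Omega_i$, so $\beta(\Omega_i/K_i)=0$. By \eqref{eq:cnf} and Theorem \ref{thm:limit}, every isomorphism between the two Galois groups satisfies \eqref{eq:R}.
\end{ex}

\begin{ex}[The error term in \eqref{eq:R}]\label{ex:error}
Let $K_1=\bQ(\sqrt{-1})$, $K_2=\bQ(\sqrt{-2})$ and $p=7$. Both fields have class number $1$ and a unit group of order prime to $7$. In both cases the completion at $7$ is the unramified quadratic extension of $\bQ_7$. Let $\Omega_i/K_i$ be the maximal abelian pro-$7$ extension unramified outside $7$. Class field theory identifies both Galois groups with the group of principal units of this local field, which is isomorphic to $\bZ_7^2$. The resulting isomorphism $\sigma$ preserves the ramification groups in the upper numbering. By \eqref{eq:disc},
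\[ g_{L_1}-g_{L_2}=[L_1:K_1](g_{K_1}-g_{K_2}). \]
By \eqref{eq:cnf} and the boundedness in Theorem \ref{thm:limit}, we get $\lambda_{L_1}-\lambda_{L_2}=O([L_1:K_1])$. Nevertheless $\zeta_{K_1}\ne\zeta_{K_2}$.
\end{ex}

\begin{ex}[The pro-$p$ group alone is not enough]\label{ex:free}
For the fields of Example \ref{ex:error}, the group of the maximal pro-$7$ extension unramified outside $7$ has $d=2$ generators. Its number of relations is $d-r_2(K_i)-1=0$. So the curves $\Spec\caO_{K_1}[1/7]$ and $\Spec\caO_{K_2}[1/7]$ are not isomorphic, although the pro-$7$ fundamental group of each is free of rank $2$. By Theorem \ref{thm:prop}, no isomorphism between these two groups satisfies \eqref{eq:R}.
\end{ex}

\end{document}
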